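\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill\rule{3mm}{3mm}\par\medskip}
\newcommand{\remark}{\medskip\par\noindent{\bf Remark.~~}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Subtree Polynomial of Trees with Given Degree Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among trees with a given degree sequence, the greedy tree is known to have the most subtrees, and even the most subtrees of each order. We count subtrees by order and number of leaves together, with generating function $\Phi_T(x,y)$. If the degree sequence of a greedy tree $T^*$ equals or majorizes that of $T$, we prove that $\Phi_{T^*}-\Phi_T$ is $1-x+xy$ times a polynomial with nonnegative coefficients. In particular, $T^*$ has the most subtrees with any prescribed number of leaves. It is also the only tree with the most subtrees of order $\lfloor n/2\rfloor+1$, where $n$ is the number of vertices. We further map the subtrees of $T$ injectively to subtrees of $T^*$ of the same order with majorizing degree sequences. As applications, $T^*$ is extremal for the whole distribution of Steiner distances and minimizes every Laplacian coefficient, which solves a problem of Jin, Yeh and Zhang.
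\end{abstract}

\section{Introduction}

Throughout, trees are finite, and $|T|$ is the number of vertices, or {\it order}, of a tree $T$. We write $d(v)$ for the degree of $v$, $\dist(u,v)$ for the distance between $u$ and $v$, and $\diam(T)$ for the diameter. A {\it leaf} is a vertex of degree 1, and $\ell(T)$ is the number of leaves. A {\it subtree} is a nonempty connected subgraph, which we identify with its vertex set. The number of subtrees of $T$ is $\varphi(T)$. If $T$ is rooted, then $T(v)$ is the subtree formed by $v$ and its descendants, rooted at $v$, and the {\it top} of a subtree is its vertex nearest to the root.

Extremal questions on $\varphi$ were studied by Sz\'ekely and Wang \cite{SW} for binary trees and by Kirk and Wang \cite{KW} for trees of given maximum degree. Zhang, Zhang, Gray and Wang \cite{ZZGW} proved that the greedy tree $T_\pi^*$ is the unique maximizer of $\varphi$ among trees with degree sequence $\pi$, and that $\varphi(T_\pi^*)$ increases strictly with $\pi$ in the majorization order. The same tree minimizes the Wiener index \cite{Wang,ZXXP}.

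Andriantiana, Wagner and Wang \cite{AWW} then showed that the greedy tree has the largest number of subtrees of order $k$, for every $k$. They obtained a similar result for antichains of given size in rooted trees, which correspond to root-containing subtrees with a given number of childless vertices. To our knowledge this is the strongest refinement of \cite{ZZGW} so far. Later, Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{ARW} gave a general criterion for the greedy tree to be extremal. It covers $\varphi$, the Steiner Wiener index and the number of rooted spanning forests.

A finer record of the subtrees of $T$ is the {\it subtree polynomial}
$$\Phi_T(x,y)=\sum_{S}x^{|S|}y^{\ell(S)},$$
where $S$ runs over the subtrees of $T$. Up to normalization, this is the polynomial studied by Chaudhary and Gordon \cite{CG} and by Eisenstat and Gordon \cite{EG}. The theorem of \cite{ZZGW} concerns the value $\Phi_T(1,1)$, and that of \cite{AWW} concerns the coefficients of $\Phi_T(x,1)$. However, the greedy tree does not maximize all coefficients of $\Phi_T(x,y)$, even on six vertices. This raises the following question.

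\begin{problem}
How does the subtree polynomial of a tree compare with that of the greedy tree of the same degree sequence? For which kinds of subtrees does the greedy tree always have the largest number?
\end{problem}

Theorem~\ref{thm1} shows that all negative coefficients in the difference of the two polynomials come from a single factor, $1-x+xy$, which does not depend on the trees. Theorem~\ref{thm2} compares the degree sequences and diameters of the subtrees. Each of the two theorems contains the inequality of \cite{AWW} for subtrees of given order, and Theorem~\ref{thm1} contains both main theorems of \cite{ZZGW}.

The proofs use an operation that replaces two branches of a tree by their union and their intersection. It is a form of two-point symmetrization, which Pruss \cite{Pruss} used on regular trees, and it includes the generalized tree shift of Csikv\'ari \cite{Cs} as a special case.

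Section 2 fixes the notation and states the two theorems. Section 3 studies the operation just described, and Section 4 deduces the theorems from it. Section 5 contains consequences for weighted subtree counts, Steiner distances, Laplacian coefficients and several familiar classes of trees.

\section{Preliminaries}

Let $n\ge 3$. A {\it tree degree sequence} is a nonincreasing sequence $\pi=(d_0,\dots,d_{n-1})$ of positive integers with sum $2(n-1)$. The trees with this degree sequence form the set $\TT_\pi$. The {\it greedy tree} $T_\pi^*\in\TT_\pi$ has vertices $v_0,\dots,v_{n-1}$ and root $v_0$. The children of $v_0$ are $v_1,\dots,v_{d_0}$, and for $i=1,2,\dots$ in turn, the next $d_i-1$ unused vertices become the children of $v_i$. For instance, $\pi=(3,2,2,1,1,1)$ gives three paths of lengths $2,2,1$ with a common end.

\begin{definition}\label{bfs}
A breadth-first list of a rooted tree begins with the root and continues with the children of the first vertex, then the children of the second vertex, and so on. It is a BFS-ordering if the degrees are nonincreasing along the list.
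\end{definition}

By construction, a tree in $\TT_\pi$ with a BFS-ordering is isomorphic to $T_\pi^*$.

For nonincreasing sequences $\pi=(d_i)$ and $\pi'=(d_i')$ of the same length and sum, we write $\pi\triangleleft\pi'$, and say that $\pi'$ {\it majorizes} $\pi$, if $\sum_{i\le k}d_i\le\sum_{i\le k}d_i'$ for all $k$. This includes the case $\pi=\pi'$. We need the following standard fact (compare \cite[Proposition 2.2]{ZZGW}).

\begin{proposition}\label{prop}
If $\pi\triangleleft\pi'$ are tree degree sequences, then $\pi'$ can be reached from $\pi$ through tree degree sequences by steps that raise an entry $d_i$ by 1 and lower an entry $d_j$ by 1, where $i<j$.
\end{proposition}

\begin{proof}
Suppose $\pi\ne\pi'$ and put $\sigma_k=\sum_{t\le k}(d_t'-d_t)\ge0$. Let $i$ be least with $\sigma_i>0$, and let $j>i$ be least with $\sigma_j=0$. Then $d_i<d_i'$ and $d_j>d_j'\ge1$. If $i>0$, then $d_{i-1}=d_{i-1}'>d_i$. If $j<n-1$, then $d_{j+1}\le d_{j+1}'<d_j$. So the step at $i,j$ gives a tree degree sequence. It lowers the positive numbers $\sigma_i,\dots,\sigma_{j-1}$ by 1 and fixes the other $\sigma_k$. Induction on $\sum_k\sigma_k$ completes the proof.
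\end{proof}

Let $\PP$ be the set of polynomials $\sum_{0\le l\le k}q_{k,l}x^ky^l$ whose coefficients are nonnegative integers. It is closed under sums and products. We can now state our two theorems.

\begin{theorem}\label{thm1}
Let $\pi\triangleleft\pi'$ be tree degree sequences of length $n$, possibly equal. Let $T\in\TT_\pi$ and $T^*=T_{\pi'}^*$. Then
$$\Phi_{T^*}(x,y)-\Phi_T(x,y)=(1-x+xy)\,Q(x,y)\quad\text{for some }Q\in\PP.$$
If $T\not\cong T^*$, then $Q\ne0$, and $T^*$ has strictly more subtrees of order $k$ than $T$ whenever
$$\min\{\diam(T^*),\lfloor n/2\rfloor\}<k\le\lceil n/2\rceil+1.$$
\end{theorem}

\begin{theorem}\label{thm2}
Let $T$ and $T^*$ be as in Theorem~\ref{thm1}.

\noindent{\bf (i)} There is an injection $\theta$ from the subtrees of $T$ to the subtrees of $T^*$ such that, for every $S$, $|\theta(S)|=|S|$ and the degree sequence of the tree $\theta(S)$ majorizes that of the tree $S$.

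\noindent{\bf (ii)} For all $k$ and $D$, the tree $T^*$ has at least as many subtrees of order $k$ and diameter at most $D$ as $T$ has.
\end{theorem}

\remark Let $\pi=\pi'=(3,2,2,1,1,1)$, and let $T$ consist of three paths of lengths $3,1,1$ with a common end. A direct count gives
$$\Phi_{T^*}-\Phi_T=x^4y^2-x^5y^2+x^5y^3=(1-x+xy)\,x^4y^2.$$
Thus $T$ has more subtrees with five vertices and two leaves than $T^*$. Also, $k=4$ is the only order for which the numbers of subtrees differ. So in this example the range of $k$ in Theorem~\ref{thm1} is exact at both ends.

\section{Some Observations}

Let $R$ be a tree with root $o$, and take two copies $R^+$ and $R^-$ of it. The copies of a vertex $u$ are $u^+$ and $u^-$, and the same notation is used for vertex sets. We form a tree $H$ in one of two ways. Either we join $o^+$ to $o^-$ and put $Z=\emptyset$, or we take a further tree $Z$ with root $z$ and join $z$ to both $o^+$ and $o^-$.

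\begin{definition}\label{comp}
Let $A$ and $B$ be subtrees of $R$ that contain $o$, with $A\cup B=R$, and put $C=A\cap B$. Consider the subtrees
$$T=Z\cup A^+\cup B^-\qquad\text{and}\qquad T'=Z\cup R^+\cup C^-$$
of $H$. We call $T'$ a compression of $T$. It is proper if neither of $A$ and $B$ contains the other.
\end{definition}

The trees $T$ and $T'$ have the same order, which we denote by $n$. If the compression is not proper, they are isomorphic. Figure~\ref{fig} shows a proper compression between the two trees of the remark above.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[v/.style={draw,circle,inner sep=0.6mm,fill=white}]
\draw (-1.1,-1)--(0,0)--(1.8,0)--(1.8,-2) (0,0)--(0,-1);
\node[v,label=above:$o^+$] at (0,0){};
\node[v,label=above:$o^-$] at (1.8,0){};
\node[v,label=left:$p^+$] at (-1.1,-1){};
\node[v,label=right:$u^+$] at (0,-1){};
\node[v,label=right:$u^-$] at (1.8,-1){};
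\node[v,label=right:$q^-$] at (1.8,-2){};
\begin{scope}[xshift=6.2cm]
\draw (-1.1,-1)--(0,0)--(1.8,0)--(1.8,-1) (0,0)--(0,-2);
\node[v,label=above:$o^+$] at (0,0){};
\node[v,label=above:$o^-$] at (1.8,0){};
\node[v,label=left:$p^+$] at (-1.1,-1){};
\node[v,label=right:$u^+$] at (0,-1){};
\node[v,label=right:$u^-$] at (1.8,-1){};
\node[v,label=right:$q^+$] at (0,-2){};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{$T$ (left) and $T'$ (right) for $A=\{o,u,p\}$, $B=\{o,u,q\}$ and $Z=\emptyset$}\label{fig}
\end{figure}

We first rewrite the subtree polynomial. Put $\lambda=1-x+xy$. For a subtree $S$ of a rooted tree, let $t(S)$ be the number of vertices of $S$ with no child in $S$. For a tree $U$ with root $r$, define
$$h(U)=1+\sum_{S\ni r}x^{|S|}y^{t(S)},\qquad f(U)=x\prod_{w}h(U(w)),$$
where $S$ runs over the subtrees containing $r$, and $w$ over the children of $r$. Both polynomials lie in $\PP$. On expanding the product, we see that $f(U)$ counts the same subtrees as $h(U)-1$ with the same weights, except that $\{r\}$ has weight $x$ instead of $xy$. Therefore
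\begin{equation}\label{hf}
h(U)=f(U)+\lambda.
\end{equation}

The next identity is a generating function form of the relation between leaves and boundary edges of subtrees found by Aliste-Prieto, Martin, Wagner and Zamora \cite{AMWZ}.

\begin{lemma}\label{identity}
If $T$ is a tree of order $n$ with root $r$, then
$$\Phi_T=f(T)+\lambda\sum_{v\ne r}f(T(v))+(n-1)(\lambda-1)^2.$$
\end{lemma}

\begin{proof}
In $f(T(v))$, a subtree $S$ with top $v$ has weight $x^{|S|}y^{\ell(S)}$, except that one factor $y$ is missing when $v$ is a leaf of $S$. This happens exactly when $S$ contains just one child of $v$. Hence the subtrees with top $v$ contribute
$$f(T(v))+x(y-1)\sum_w\bigl(h(T(w))-1\bigr)$$
to $\Phi_T$, where $w$ runs over the children of $v$. By (\ref{hf}) and $x(y-1)=\lambda-1$, this equals
$$f(T(v))+(\lambda-1)\sum_w\bigl(f(T(w))+\lambda-1\bigr).$$
Now sum over $v$. Every vertex other than $r$ occurs exactly once as $w$.
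\end{proof}

\begin{lemma}\label{factor}
If $T'$ is a compression of $T$, then $\Phi_{T'}-\Phi_T\in\lambda\PP$.
\end{lemma}

\begin{proof}
Let $U\in\{A,B,C,R\}$. For $u\in U$ put $h_U(u)=h(U(u))$ and $f_U(u)=f(U(u))$. For $u\in R\setminus U$ put $h_U(u)=1$. Define
\begin{align*}
\delta(u)&=h_R(u)+h_C(u)-h_A(u)-h_B(u) &&(u\in R),\\
\mu(u)&=h_R(u)h_C(u)-h_A(u)h_B(u) &&(u\in R),\\
\nu(u)&=f_R(u)f_C(u)-f_A(u)f_B(u) &&(u\in C).
\end{align*}
By inclusion and exclusion,
\begin{equation}\label{delta}
\delta(u)=\sum_S x^{|S|}y^{t(S)}\in\PP,
\end{equation}
where $S$ runs over the subtrees of $R$ with top $u$ that are contained in neither $A$ nor $B$.

If $u\in A\setminus B$, then $R(u)=A(u)$ and $h_B(u)=h_C(u)=1$. The case $u\in B\setminus A$ is symmetric. So $\delta(u)=\mu(u)=0$ for $u\notin C$. For $u\in C$, equation (\ref{hf}) gives $\delta(u)=f_R(u)+f_C(u)-f_A(u)-f_B(u)$ and
\begin{equation}\label{mu}
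\mu(u)=\nu(u)+\lambda\delta(u).
\end{equation}
It also follows that
\begin{equation}\label{sums}
\sum_{u\in R}f_R(u)+\sum_{u\in C}f_C(u)-\sum_{u\in A}f_A(u)-\sum_{u\in B}f_B(u)=\sum_{u\in C}\delta(u).
\end{equation}

Let $u\in C$ have children $w_1,\dots,w_s$ in $R$, where $s\ge0$. Then $f_U(u)=x\prod_ih_U(w_i)$ for all four choices of $U$. Telescoping the difference of products, we get
\begin{equation}\label{nu}
\nu(u)=x^2\sum_{i=1}^s\mu(w_i)\prod_{j<i}h_R(w_j)h_C(w_j)\prod_{j>i}h_A(w_j)h_B(w_j).
\end{equation}
By (\ref{delta}), (\ref{mu}), (\ref{nu}) and induction on $|R(u)|$, both $\nu(u)$ and $\mu(u)$ belong to $\lambda\PP$ for every $u\in C$.

\noindent{\bf Case 1:} $Z=\emptyset$. Root $T$ and $T'$ at $o^+$. Then
$$f(T)=f_A(o)h_B(o)=f_A(o)f_B(o)+\lambda f_A(o),$$
so Lemma~\ref{identity} gives
$$\Phi_T=f_A(o)f_B(o)+\lambda\sum_{u\in A}f_A(u)+\lambda\sum_{u\in B}f_B(u)+(n-1)(\lambda-1)^2.$$
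The same formula holds for $T'$ with $R,C$ in place of $A,B$. By (\ref{sums}),
\begin{equation}\label{case1}
\Phi_{T'}-\Phi_T=\nu(o)+\lambda\sum_{u\in C}\delta(u).
\end{equation}

\noindent{\bf Case 2:} $Z\ne\emptyset$. Root $T$ and $T'$ at $z$. Then $f(T)=f(Z)h_A(o)h_B(o)$ and $f(T')=f(Z)h_R(o)h_C(o)$, while $T(v)=T'(v)$ for $v\in Z\setminus\{z\}$. By Lemma~\ref{identity}, (\ref{mu}) and (\ref{sums}),
\begin{equation}\label{case2}
\Phi_{T'}-\Phi_T=f(Z)\nu(o)+\lambda f(Z)\delta(o)+\lambda\sum_{u\in C}\delta(u).
\end{equation}

In both cases every term on the right belongs to $\lambda\PP$.
\end{proof}

\begin{corollary}\label{strict}
If $T'$ is a proper compression of $T$, then $T'$ has strictly more subtrees of order $k$ than $T$ whenever
$$\min\{\diam(T'),\lfloor n/2\rfloor\}<k\le\lceil n/2\rceil+1.$$
In particular, $\varphi(T')>\varphi(T)$.
\end{corollary}

\begin{proof}
Choose $p\in A\setminus B$ and $q\in B\setminus A$ whose parents lie in $C$. The inner vertices of the path $P$ from $p$ to $q$ in $R$ then lie in $C$. Since $n=|Z|+|R|+|C|\ge2|C|+2$, we have
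$$|P|\le|C|+2\le\lfloor n/2\rfloor+1,\qquad |Z\cup R^+|=n-|C|\ge\lceil n/2\rceil+1.$$
Also $|P|\le\diam(T')+1$, because $P^+\subseteq T'$. So for each $k$ in the stated range there is a subtree $Y$ of order $k$ with $P^+\subseteq Y\subseteq Z\cup R^+$.

If $Y\subseteq R^+$, then by (\ref{delta}) it contributes a term of degree $k$ in $x$ to $\sum_{u\in C}\delta(u)$. Otherwise $Y$ contains $z$ and $o^+$, and it contributes such a term to $f(Z)\delta(o)$. Put $y=1$ in (\ref{case1}) or (\ref{case2}). Then $\lambda=1$, so all terms on the right have nonnegative coefficients, and the coefficient of $x^k$ is positive. The last assertion follows because the range contains $k=\lfloor n/2\rfloor+1$.
\end{proof}

Next we follow individual subtrees through a compression. Moving connected pieces between $R^+$ and $R^-$ is similar to the cell transfer of Lam and Pylyavskyy \cite{LP}. To control the degrees, we combine it with the classical reflection principle for lattice paths.

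\begin{lemma}\label{inject}
If $T'$ is a compression of $T$, then both assertions of Theorem~\ref{thm2} hold with $T'$ in place of $T^*$.
\end{lemma}

\begin{proof}
The {\it trace} of a vertex set $X$ of $H$ consists of the set $X\cap Z$ and the numbers $m(u)=|X\cap\{u^+,u^-\}|$ for $u\in R$. It determines $|X|$. It suffices to prove both assertions for each trace separately, so we fix the trace of a subtree $S_0$ of $T$.

Call $u$ {\it single} if $m(u)=1$ and {\it double} if $m(u)=2$. Double vertices lie in $C$. A set $X$ with this trace is specified by giving each single vertex a sign, which tells us which copy is in $X$. The components of the subgraph of $R$ induced by the single vertices are called {\it blocks}.

The number of edges of $H$ inside $X$ is a constant, depending only on the trace, plus the number of edges of $R$ that join single vertices of equal sign. It is at most $|X|-1$, with equality exactly when $X$ is a subtree, and $S_0$ attains this bound. Hence $X$ is a subtree if and only if the sign is constant on every block.

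Call a block {\it free} if it is contained in $C$. In a subtree of $T$ or of $T'$ with our trace, the free blocks may have arbitrary signs. Every other block must have sign $+$ in the case of $T'$, and the same sign as in $S_0$ in the case of $T$. In particular, $T$ and $T'$ have equally many subtrees with this trace.

\medskip\noindent{\bf (i)} If there is no double vertex, then all subtrees with this trace are isomorphic, and any bijection will do.

Suppose there is a double vertex. For each double $u$, the tree $S_0$ contains the path from $u^+$ to $u^-$, so all ancestors of $u$ are double. In particular $o$ is double. As $S_0$ is connected, each block is therefore adjacent to exactly one double vertex, the parent of its top. We say that the block {\it hangs} there.

In a subtree with our trace, the degrees of the vertices in $Z$ and of the copies of single vertices do not depend on the signs. For double $u$, the degree of $u^{\pm}$ is one, plus the number of double children of $u$, plus the number of blocks of sign $\pm$ hanging at $u$.

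Let $S$ be a subtree of $T$ with our trace. We define $\theta(S)$ by treating each double vertex $u$ separately. Among the blocks hanging at $u$ that are not free, let $a$ have sign $+$ and $b$ have sign $-$. These numbers do not depend on $S$. Give all these blocks the sign $+$. List the free blocks hanging at $u$ in a fixed order, and let their signs in $S$ be $\varepsilon_1,\dots,\varepsilon_N\in\{1,-1\}$. Let $j\in\{0,\dots,N\}$ be least with
$$\varepsilon_1+\dots+\varepsilon_j=b,$$
and reverse the first $j$ signs. If there is no such $j$, reverse all $N$ signs. This rule is inverted by the same rule with $-b$ in place of $b$. So $\theta$ is injective, and $\theta(S)$ is a subtree of $T'$.

The sum of the degrees of $u^+$ and $u^-$ is unchanged. Put $E=\sum_{i=1}^N\varepsilon_i$. In $S$, the degree of $u^+$ minus that of $u^-$ is $a-b+E$. If $j$ exists, the corresponding difference in $\theta(S)$ is $a+b+(E-2b)$, which is the same. If $j$ does not exist, then $E<b$, and the difference in $\theta(S)$ is
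$$a+(b-E)\ge|a-(b-E)|.$$
Thus the new pair of degrees majorizes the old pair. Majorization is preserved when sequences are merged, so the degree sequence of $\theta(S)$ majorizes that of $S$.

\medskip\noindent{\bf (ii)} We may assume that $\diam(S_0)\le D$. For two single vertices, the distance between their copies in $X$ takes one value when their signs agree and a larger value when they differ. The remaining distances within $X$ form a multiset that does not depend on the signs. The smaller values and the remaining distances are all at most $D$, as $S_0$ shows.

Consequently, $X$ is a subtree of diameter at most $D$ if and only if certain pairs of single vertices have equal signs. Equivalently, the sign must be constant on each class of a certain partition of the single vertices. Let $e$ be the number of classes contained in $C$. Every other class admits at most one sign in $T$, and exactly one sign, namely $+$, in $T'$. Hence $T$ has at most $2^e$ such subtrees and $T'$ has exactly $2^e$.
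\end{proof}

It remains to show that compressions lead to the greedy tree. Call a tree {\it stable} if none of its proper compressions has the same degree sequence as the tree itself. This condition plays the role of the exchange conditions in \cite{SWW,ARW}. For distinct vertices $u,v$ of $T$, let $T_{u,v}$ be the set of vertices that are closer to $u$ than to $v$. As in \cite{KW,ZZGW}, we compare the two halves of the path from $u$ to $v$.

\begin{lemma}\label{nested}
Let $u,v$ be distinct vertices of a stable tree $T$ with $|T_{u,v}|\ge|T_{v,u}|$. Then $T$ can be written as in Definition~\ref{comp} so that $A^+=T_{u,v}$, $B^-=T_{v,u}$, $B\subseteq A$, and $u=w^+$, $v=w^-$ for some $w\in B$. In particular, $d(u)\ge d(v)$.
\end{lemma}

\begin{proof}
Write the path from $u$ to $v$ as $p_m\cdots p_1(z)q_1\cdots q_m$, where $z$ is present only if the length is even. Then $T_{u,v}$ and $T_{v,u}$ are subtrees, which we root at $p_1$ and $q_1$. Let $Z$ consist of the remaining vertices.

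In both rooted trees, number the children of each vertex $1,2,\dots$, giving the number 1 to $p_2,\dots,p_m$ and to $q_2,\dots,q_m$. Encode each vertex by the word of numbers read along the path from the root. Let $A$ and $B$ be the two sets of words. Then $R=A\cup B$ is a tree rooted at the empty word, in which the parent of a word is obtained by deleting its last letter. This represents $T$ as in Definition~\ref{comp}, and $u$ and $v$ have the same word $w$.

If a word of $C$ has $a$ children in $A$ and $b$ children in $B$, then it has $\max\{a,b\}$ children in $R$ and $\min\{a,b\}$ in $C$. A word outside $C$ keeps its children. So this compression preserves the degree sequence. Since $T$ is stable, one of $A,B$ contains the other, and $|A|\ge|B|$ gives $B\subseteq A$.
\end{proof}

\begin{lemma}\label{stable}
A stable tree $T\in\TT_\pi$ has a BFS-ordering $v_0,\dots,v_{n-1}$ such that $|T_{v_i,v_j}|\ge|T_{v_j,v_i}|$ for all $i<j$. In particular, $T\cong T_\pi^*$.
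\end{lemma}

\begin{proof}
Root $T$ at a centroid $v_0$, so that $|T(v)|\le n/2$ for all $v\ne v_0$. Take a breadth-first list in which the children $w$ of each vertex appear in nonincreasing order of $|T(w)|$. We show by induction on $\dist(u,v)$ that $|T_{u,v}|\ge|T_{v,u}|$ whenever $u$ precedes $v$. Label the path from $u$ to $v$ as in the previous proof.

\noindent{\bf Case 1:} $u$ is an ancestor of $v$. Then $T_{v,u}=T(q_1)$, and $T_{u,v}$ is the complement of $T(q_1)$ or of $T(z)$. Neither $q_1$ nor $z$ is the root, so $|T_{u,v}|\ge n/2\ge|T_{v,u}|$.

\noindent{\bf Case 2:} $u$ and $v$ have the same parent. Then $T_{u,v}=T(u)$ and $T_{v,u}=T(v)$, and the inequality holds by the choice of the list.

\noindent{\bf Case 3:} Neither case applies. Since $v$ is not an ancestor of $u$, the path from $u$ to $v$ passes through their distinct parents $u'$ and $v'$. Moreover $u'$ precedes $v'$. As $T_{u,v}=T_{u',v'}$ and $T_{v,u}=T_{v',u'}$, the induction hypothesis applies.

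By Lemma~\ref{nested}, the degrees are nonincreasing along the list.
\end{proof}

\begin{lemma}\label{chain}
Let $\pi\triangleleft\pi'$ be tree degree sequences and let $T\in\TT_\pi$. There are trees $T=T_0,T_1,\dots,T_s\cong T_{\pi'}^*$, with $s\ge0$, such that $T_i$ is a proper compression of $T_{i-1}$ for $1\le i\le s$.
\end{lemma}

\begin{proof}
Apply proper compressions that preserve the degree sequence for as long as possible. Each increases $\varphi$ by Corollary~\ref{strict}, so the process ends at a stable tree $G$. By Lemma~\ref{stable}, $G\cong T_\pi^*$. This settles the case $\pi=\pi'$.

Otherwise, let the first step in Proposition~\ref{prop} raise $d_i$ and lower $d_j$, where $i<j$, and let $\pi_1$ be the resulting sequence. Label $G$ as in Lemma~\ref{stable}, and represent it as in Lemma~\ref{nested}, with $v_i=w^+$, $v_j=w^-$ and $B\subseteq A$. Since $d_j\ge2$, the vertex $w$ has a child $c$ in $B$.

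Obtain $\widetilde B$ from $B$ by replacing the vertices of $B(c)$ with new vertices that are not in $A$. The pair $A,\widetilde B$ represents the same tree $G$. Now $A\cap\widetilde B=B\setminus B(c)$, and $A\cup\widetilde B$ is $A$ with an extra copy of $B(c)$ attached at $w$. The corresponding compression moves one branch from $v_j$ to $v_i$, so it produces a tree in $\TT_{\pi_1}$. It is proper because it changes the degree sequence. The lemma follows by induction on the number of steps.
\end{proof}

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}

In both proofs, $T=T_0,T_1,\dots,T_s\cong T^*$ is the sequence given by Lemma~\ref{chain}.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{factor}, $\Phi_{T_i}-\Phi_{T_{i-1}}=\lambda Q_i$ with $Q_i\in\PP$. Summing over $i$ gives $\Phi_{T^*}-\Phi_T=\lambda Q$, where $Q=Q_1+\dots+Q_s\in\PP$.

Since $\lambda=1$ at $y=1$, no step decreases the number of subtrees of any order. If $T\not\cong T^*$, then $s\ge1$. By Corollary~\ref{strict}, the last step strictly increases this number for every order $k$ in the stated range. The range is not empty, so $Q\ne0$.
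\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Apply Lemma~\ref{inject} to each step. For (i), compose the $s$ injections and use the transitivity of majorization. For (ii), combine the $s$ inequalities.
\end{proof}

\section{Applications of the Main Theorems}

In this section $T$ and $T^*$ are as in Theorem~\ref{thm1}. Taking $\pi'=\pi$ turns each comparison into an extremal result in $\TT_\pi$.

A nonzero polynomial in $\PP$ is positive for $x,y>0$. So Theorem~\ref{thm1} decides the comparison at every positive point.

\begin{corollary}\label{sign}
Let $x,y>0$ and $T\not\cong T^*$. Then $\Phi_{T^*}(x,y)-\Phi_T(x,y)$ has the sign of $1-x+xy$. Thus $T_\pi^*$ is the unique maximizer of $\Phi_T(x,y)$ in $\TT_\pi$ if $x(1-y)<1$, and the unique minimizer if $x(1-y)>1$.
\end{corollary}

The point $x=y=1$ gives Theorems 2.3 and 2.4 of \cite{ZZGW}. More general weights can be handled as well.

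\begin{corollary}\label{weights}
Let $\omega$ be a real function such that
\begin{equation}\label{cond}
\omega(k,l)+\omega(k+1,l+1)\ge\omega(k+1,l)\qquad(0\le l\le k).
\end{equation}
Then the sum of $\omega(|S|,\ell(S))$ over all subtrees $S$ is at least as large for $T^*$ as for $T$. In particular, for all $k$ and $l$, the tree $T^*$ has at least as many subtrees as $T$ of each of the following kinds:

\noindent{\bf (i)} subtrees with exactly $k$ vertices and at least $l$ leaves;

\noindent{\bf (ii)} subtrees with exactly $l$ leaves and at most $k$ vertices;

\noindent{\bf (iii)} subtrees with exactly $l$ leaves.
\end{corollary}

\begin{proof}
Write $Q=\sum q_{k,l}x^ky^l$. By Theorem~\ref{thm1}, the difference of the two sums is
$$\sum_{0\le l\le k}q_{k,l}\bigl(\omega(k,l)-\omega(k+1,l)+\omega(k+1,l+1)\bigr)\ge0.$$
The indicator functions of the three kinds satisfy (\ref{cond}).
\end{proof}

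Let $W(T)$ be the Wiener index, the sum of the distances between all unordered pairs of vertices. It is known that $W(T)>W(T^*)$ unless $T\cong T^*$ \cite{Wang,ZXXP}. The next inequality makes the agreement between the extremal trees for $\varphi$ and $W$ quantitative.

\begin{corollary}\label{wiener}
We have $\varphi(T^*)-\varphi(T)\ge W(T)-W(T^*)$. Equality holds if both trees have at most three leaves.
\end{corollary}

\begin{proof}
Subtrees with three leaves correspond to triples of vertices that do not lie on a common path. Their number in $T$ is
$$\binom n3-\sum_{\{u,v\}}\bigl(\dist(u,v)-1\bigr)=\binom{n+1}3-W(T).$$
Every tree of order $n$ has $\binom{n+1}2$ subtrees with at most two leaves. Now apply Corollary~\ref{weights}(iii) to each $l\ge4$.
\end{proof}

The {\it Steiner distance} of a vertex set is the number of edges of the smallest subtree containing it.

\begin{corollary}\label{steiner}
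For all $j\ge2$ and $D\ge0$, the tree $T^*$ has at least as many $j$-element vertex sets of Steiner distance at most $D$ as $T$ has.
\end{corollary}

\begin{proof}
A subtree $S$ is the smallest subtree containing a $j$-element set $X$ exactly when $X\subseteq S$ and $X$ contains all leaves of $S$. If $|S|=k$ and $\ell(S)=l$, there are $\binom{k-l}{k-j}$ such sets. Put $\omega(k,l)=\binom{k-l}{k-j}$ for $k\le D+1$, and $\omega(k,l)=0$ otherwise. For $k\le D$, condition (\ref{cond}) holds with equality by Pascal's rule. For $k>D$ its right side is zero.
\end{proof}

\remark The case $j=2$ is proved in \cite{SWW,WWZ}, and the case $D=j-1$ is the theorem of \cite{AWW}. Summing over $D$ recovers the result of \cite{ARW} that the greedy tree minimizes the Steiner Wiener index.

\medskip
Let $L(T)$ be the Laplacian matrix of $T$, and write
$$\det(xI-L(T))=\sum_{k=0}^n(-1)^kc_k(T)x^{n-k}.$$
The greedy tree minimizes $\sum_kc_k(T)x^k$ for each $x>0$. This was shown by Jin, Yeh and Zhang \cite{JYZ} for given maximum degree, and in \cite{ARW} for given degree sequence. Problem 1.1 of \cite{JYZ} asks for the minimal trees of given order and maximum degree when the sequences $(c_k)$ are compared term by term. Lemma~\ref{chain} yields this comparison too. We use two known facts: $c_k(T)$ is the number of $k$-edge matchings of the {\it subdivision} of $T$, obtained by inserting one vertex into every edge, and $c_{n-2}(T)=W(T)$ (see \cite{ZG}).

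\begin{corollary}\label{laplace}
We have $c_k(T^*)\le c_k(T)$ for every $k$. Equality holds for all $k$ only if $T\cong T^*$.
\end{corollary}

\begin{proof}
The second assertion follows from $c_{n-2}=W$. For the first, by Lemma~\ref{chain} it is enough to prove $c_k(T')\le c_k(T)$ for a compression $T'$ of $T$. We use the standard device of switching along alternating paths.

Let $\zeta=z$ if $Z\ne\emptyset$, and otherwise let $\zeta$ be the vertex inserted into $o^+o^-$. Let $\widehat R$ be the subdivision of $R$, extended by the path from $o$ to $\zeta$. Define its subtrees $\widehat A,\widehat B,\widehat C$ in the same way. The subdivision of $H$ consists of two copies of $\widehat R$ and the subdivision of $Z$, glued at $\zeta$.

A matching of it is thus a triple $(M_0,M^+,M^-)$, where $M_0$ is a matching of the subdivision of $Z$, $M^+$ and $M^-$ are matchings of $\widehat R$, and at most one of the three covers $\zeta$. It belongs to the subdivision of $T$ when $M^+$ lies in $\widehat A$ and $M^-$ lies in $\widehat B$. It belongs to the subdivision of $T'$ when $M^-$ lies in $\widehat C$.

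Take a triple of the latter kind. The components of the symmetric difference of $M^+$ and $M^-$ are alternating paths. We claim that such a path $P$ has at most one edge outside $\widehat C$. Its edges outside $\widehat C$ belong to $M^+$, so no two of them are adjacent, and its edges in $\widehat C$ form a subpath. So if there were two edges outside $\widehat C$, they would be the first and last edges of $P$, and both ends of $P$ would lie outside $\widehat C$ and be adjacent to it. All such vertices are inserted vertices, so $P$ would have even length. Its first and last edges would then lie in different matchings, a contradiction.

Now interchange $M^+$ and $M^-$ along every path that has an edge outside $\widehat A$. The results are matchings, and each vertex of $\widehat R$ is covered as many times as before. By the claim, each switched path has one edge in $\widehat B$ outside $\widehat A$, and all its other edges are in $\widehat C$. Hence the new $M^+$ lies in $\widehat A$ and the new $M^-$ lies in $\widehat B$. The symmetric difference is unchanged, and it determines which paths were switched. So the map is injective, and it preserves the number of edges.
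\end{proof}

Finally, all these comparisons apply to the four classes of trees considered in \cite{ZZGW}. Exponents below denote repeated entries.

\begin{corollary}\label{classes}
Consider the trees of order $n\ge3$ in one of the following classes, assumed nonempty, and the accompanying sequence $\pi'$.

\noindent{\bf (i)} Maximum degree $\Delta$: $\pi'=(\Delta^a,b+1,1^{n-a-1})$, where $n-2=a(\Delta-1)+b$ and $0\le b<\Delta-1$.

\noindent{\bf (ii)} Exactly $s$ leaves: $\pi'=(s,2^{n-s-1},1^s)$.

\noindent{\bf (iii)} Independence number $\alpha$: the sequence in (ii) with $s=\alpha$.

\noindent{\bf (iv)} Matching number $\beta$: the sequence in (ii) with $s=n-\beta$.

\noindent Then $T^*=T_{\pi'}^*$ belongs to the class, and the conclusions of Theorems~\ref{thm1} and \ref{thm2} and Corollaries~\ref{sign}--\ref{laplace} hold for every $T$ in the class.
\end{corollary}

\begin{proof}
In (i), the first $j$ entries of $\pi'$ have sum $\min\{j\Delta,n-2+j\}$. This bounds the sum of any $j$ degrees of a tree in the class. In (ii), for $j<n$ the last $j$ entries have sum $j+\max\{0,j-s\}$. This is a lower bound for the sum of any $j$ degrees of a tree with at most $s$ leaves. So in both cases $\pi'$ majorizes every degree sequence in the class, and $T^*$ is in the class.

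In (iii), the leaves form an independent set, so there are at most $\alpha$ of them and the preceding bound applies. The tree $T^*$ is the star $K_{1,\alpha}$ with $n-\alpha-1$ edges subdivided. Since $\alpha\ge n/2$, at least one edge is not subdivided, and $T^*$ has matching number $n-\alpha$. By K\"onig's theorem, the independence number and the matching number of a tree add up to $n$. This shows that $T^*$ is in the class, and it also reduces (iv) to (iii).
\end{proof}

\remark By Corollaries~\ref{laplace} and \ref{classes}(i), the greedy tree is the least element, and hence the only minimal element, of the poset in \cite[Problem 1.1]{JYZ}.

\end{document}
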